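\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,enumitem}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\oM}{\overline{\mathcal M}}
\newcommand{\cM}{\overline{\mathbb M}_{1,n}}
\newcommand{\Mz}[1]{\overline M_{0,#1}}
\newcommand{\Gun}{\mathcal G_{1,n}}
\newcommand{\Core}{\mathbf{Core}}
\newcommand{\Sing}{\mathbf{Sing}}
\newcommand{\Atom}{\mathbf{Atom}}
\newcommand{\Min}{\mathbf{Min}}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\gen}[1]{\langle #1\rangle}
\DeclareMathOperator{\core}{core}
\DeclareMathOperator{\sing}{sing}
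\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Proj}{Proj}

\begin{document}

\title[Projectivity regained]{Projectivity regained\\ \small{good moduli spaces of Gorenstein curves of genus one, without purity}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Battistella, Di Lorenzo and Pernice proved that the open substacks of $\Gun$ with a proper good moduli space are the stacks $\oM_{1,n}(c)$ of Bozlee--Kuo--Neff, and gave a projectivity criterion for \emph{pure} $c$. We give a necessary and sufficient criterion for \emph{every} $c$, and describe all the ample cones. The criterion consists of linear conditions and of the ampleness of explicit divisors on moduli spaces of rational curves. We show that the genus zero condition is unavoidable, and that it cannot be tested on F-curves as soon as planar triple points are allowed. We also find the asymptotics of the logarithm of the number of projective models.
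\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
Valuative criteria are generous with proper moduli spaces, but they do not hand out polarisations. In genus one the generosity is extreme, and it leaves us with a great many compactifications to sort.

\begin{question}[informal]
Which modular compactifications of the space of $n$-pointed elliptic curves are projective varieties?
\end{question}

Let $\Gun$ be the stack of reduced Gorenstein curves of arithmetic genus one with $n$ distinct smooth markings and ample log canonical bundle. Let $\Pi_n$ be the set of partitions of $[n]$, and write $P\prec P'$ if $P'$ strictly refines $P$. A \emph{BKN function} is a map $c\colon\Pi_n\to\{0,\frac12,1\}$ such that $P\prec P'$ and $c(P')>0$ imply $c(P)=1$. Bozlee, Kuo and Neff \cite{BKN} attach to it an open substack $\oM_{1,n}(c)\subset\Gun$. We exclude $c\equiv1$, whose stack is empty. Battistella, Di Lorenzo and Pernice \cite[Theorem 4.1]{BDP} proved that these are exactly the non-empty open substacks with a proper good moduli space, which we denote by $\cM(c)$.

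\begin{question}[formal]\label{question}
For which $c$ is $\cM(c)$ projective, and what is its ample cone?
\end{question}

The function $c$ is \emph{pure of level $m$} if it is $1$ on partitions with fewer than $m$ blocks and $0$ on those with more than $m$. For such functions, \cite[Theorem 5.22]{BDP} characterises projectivity by a linear system. Beyond the pure case, that paper gives one example, with trivial Picard group. Our first result removes the purity hypothesis.

To state it, consider a class $L=a\lambda+\sum_{|S|\ge2}b_S\delta_{0,S}$ on $\Gun$. Put $b_S=0$ for $|S|\le1$, and
\[w_L(P)=a-\sum_{S\in P}b_S\qquad(P\in\Pi_n).\]
A \emph{system} is a tuple $\sigma=(S_1,\dots,S_r)$ of $r\geq2$ disjoint non-empty subsets of $[n]$. For $A\subset[r]$ let $S_A=\bigcup_{i\in A}S_i$. We write $\gen{I,J,\dots}$ for the partition with blocks $I,J,\dots$ and singletons elsewhere. The system is \emph{admissible} for $c$ if
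\[c(\gen{S_A,S_{[r]\smallsetminus A}})<1\qquad\text{for all }\emptyset\ne A\subsetneq[r].\]
On the space $\Mz{r+1}$ of stable rational curves marked by $[r]\cup\{\star\}$, set
\[D_\sigma(b)=\sum_{A\subset[r],\ 2\le|A|<r}b_{S_A}\delta_A-\sum_{i=1}^rb_{S_i}\psi_i-b_{S_{[r]}}\psi_\star .\]

\begin{theorem}\label{thm:main}
Let $c$ be any BKN function. Then $\cM(c)$ is projective if and only if there is a class $L$ with real coefficients such that:
\begin{enumerate}[label=\textup{(\roman*)}]
\item for every $P\in\Pi_n$, the number $w_L(P)$ is negative, zero or positive according as $c(P)$ is $1$, $\frac12$ or $0$;
\item $b_{I\cup J}>b_I+b_J$ for every admissible system $(I,J)$;
\item $D_\sigma(b)$ is ample for every admissible system $\sigma$ of length $r\ge3$.
\end{enumerate}
The ample $\QQ$-line bundles on $\cM(c)$ are exactly those obtained by restriction and descent from the rational classes $L$ satisfying \textup{(i)--(iii)}.
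\end{theorem}

For pure $c$ this reduces to the criterion of \cite{BDP} (Remark \ref{rem:pure}). For $c\equiv0$ it is the genus one case of the bridge theorem of Gibney, Keel and Morrison \cite[Theorem 0.3]{GKM}. It also shows that Smyth's Hassett--Keel program \cite{SmythII} stays modular when it is started from an arbitrary ample divisor (Corollary \ref{cor:mmp}).

Condition (iii) is not presented as a finite list of inequalities, and one would like it to be. The natural candidate is to check it on F-curves only. Say that $c$ \emph{passes the F-test} if the finite linear system formed by (i), (ii) and the case $r=3$ of (iii) has a solution. Our second result shows that any general criterion must decide ampleness in genus zero, and it identifies the first singularity for which the F-test fails.

\begin{theorem}[Corollary \ref{cor:finite}, Propositions \ref{prop:universal} and \ref{prop:planar}]\label{thm:sharp}\leavevmode
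\begin{enumerate}
\item To every $\QQ$-divisor $D$ on $\Mz{k+1}$ one can explicitly attach a BKN function whose good moduli space is projective if and only if $D$ is ample.
\item The F-test is equivalent to projectivity if $n\le8$, and for all $n$ if the curves have at worst tacnodes.
\item There is a smooth Deligne--Mumford stack $\oM_{1,n}(c)$, of curves with at worst planar triple points, that passes the F-test and whose moduli space is not projective.
\end{enumerate}
\end{theorem}

Part (2) uses the F-conjecture for at most eight points \cite{KM,FM}. Part (3), and nothing else in the paper, uses Alexeev's recent disproof of the F-conjecture \cite{Alexeev}.

Finally, \cite[Corollary 5.26]{BDP} shows that projective models of a fixed level are rare, by bounding their number from above. We determine its growth on a logarithmic scale.

\begin{theorem}\label{thm:count}
Let $p(n)$ be the number of BKN functions on $\Pi_n$ with projective good moduli space, and $p(n,m)$ the number of those that are pure of level $m$. As $n\to\infty$, with $3\le m=o(n)$,
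\[\log p(n)\sim 2^{n-1}n\log n,\qquad \log p(n,m)\sim2^{n-1}n\log(m-1).\]
The same asymptotics hold if only Deligne--Mumford stacks are counted.
\end{theorem}

\subsection*{Notation and conventions}
The ground field is algebraically closed of characteristic zero. For any class $L$, we denote by $c_L\colon\Pi_n\to\{0,\frac12,1\}$ the function for which (i) holds. We write $D_S(b)$ for the divisor on $\Mz{S\cup\star}$ attached to the system of singletons of $S$, and call $S$ admissible if this system is. For a partition $Q$ of any subset of $[n]$, put $b(Q)=\sum_{S\in Q}b_S$. We use without comment that a BKN function is non-increasing under refinement, and that $c(P)<1$ forces $c(P')=0$ for all $P'\succ P$.

\section{Preliminaries on curves of genus one and zero}

\subsection{Levels and strata}
A curve $C$ in $\Gun$ consists of its \emph{core}, the minimal subcurve of genus one, and of rational tails. It is \emph{minimal} if it has no tails; minimal curves form an open substack $\Min_n$. The core has trivial dualising sheaf. It is a smooth curve, a nodal cycle of rational curves, or a union of $m$ rational \emph{branches} through an elliptic $m$-fold point \cite{SmythI}.

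The non-singleton blocks of the partition $\core(C)$ are the sets of markings on the maximal tails. If $C$ has an elliptic point, $\sing(C)$ is the partition given by the connected components of the normalisation at that point. We have $\sing(C)\preceq\core(C)$, and $C$ is an \emph{atom} if equality holds. The stack $\oM_{1,n}(c)$ is defined by $c(\core(C))<1$ and, in the presence of an elliptic point, $c(\sing(C))>0$.

Let $\Core_P$ and $\Sing_P$ be the loci where the respective level is $P$, and let $\Atom_P$ be their intersection. Put $M_{0,P}=\prod\Mz{S\cup\star}$, the product being over the non-singleton blocks of $P$. Attaching tails defines a map
\[\xi_P\colon\mathcal G_{1,|P|}\times M_{0,P}\longrightarrow\Gun .\]
We shall use the following known facts.

\begin{enumerate}[label=(G\arabic*)]
\item The stack $\Gun$ is normal and irreducible, and the complement of $\oM_{1,n}$ has codimension two. The Hodge class $\lambda$ and the classes $\delta_{0,S}$ of the Cartier divisors $\Delta_{0,S}$ of $S$-marked tails form a basis of $\mathrm{Pic}_\QQ=\mathrm{Cl}_\QQ$. In particular, $\QQ$-line bundles on open substacks extend. Moreover $\psi_i=\lambda+\sum_{S\ni i}\delta_{0,S}$. See \cite{LP} and \cite[Lemma 5.1]{BDP}.
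\item Under specialisation the core level can only get coarser, and the singularity level can only get finer \cite[Proposition 3.9]{BDP}.
\item The map $\xi_P$ identifies $\Min_{|P|}\times M_{0,P}$ with $\Core_P$. The stack $\Sing_P$ is the quotient by scalars of the total space of $\bigoplus\mathbb L_S^\vee$ over $M_{0,P}$, where $\mathbb L_S$ is the cotangent line at $\star$ of the factor $S$. The projection to $M_{0,P}$ normalises the elliptic point and stabilises. The coordinate indexed by $S$ vanishes exactly along $\Delta_{0,S}$, and the zero section is $\Atom_P$. See \cite[\S2.3]{SmythII} and \cite[\S2.2]{BDL}.
\item There is a proper good moduli space $\pi\colon\oM_{1,n}(c)\to\cM(c)$. A rational class $L$ descends to it if and only if $w_L(P)=0$ whenever $c(P)=\frac12$ \cite[Theorem 4.1, Lemma 5.3]{BDP}.
\item If $c$ takes integer values, $\oM_{1,n}(c)$ is a proper Deligne--Mumford stack \cite{BKN}. Taking $c(P)=1$ for $|P|\le m$ and $c(P)=0$ otherwise, where $0\le m<n$, gives Smyth's stack $\oM_{1,n}(m)$. Its coarse space is projective, and for $m=n-1$ the class $\lambda$ is ample on it \cite{SmythII}.
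\end{enumerate}

Call a curve in $\oM_{1,n}(c)$ \emph{properly stable} if $c$ does not take the value $\frac12$ on either of its levels. By (G2) this is an open condition.

\begin{lemma}\label{lem:fibres}
A properly stable curve is alone in its fibre of $\pi$. Any other curve lies in $\Core_P\cup\Sing_P$ for a unique $P$ with $c(P)=\frac12$. Two such curves have the same image if and only if they determine the same $P$ and the same point of $M_{0,P}$.
\end{lemma}
\begin{proof}
Every curve specialises isotrivially to the unique closed point of its fibre. By \cite[Proposition 3.9]{BDP}, a non-trivial isotrivial specialisation ends at an atom, say of level $P$, and starts at a point of $\Core_P\cup\Sing_P$ over the same point of $M_{0,P}$. Conversely, all such points specialise to that atom \cite[Remark 3.13]{BDP}. Finally, atoms of level $P$ lie in $\oM_{1,n}(c)$ exactly when $c(P)=\frac12$, and such partitions are pairwise incomparable.
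\end{proof}

\subsection{Divisors in genus zero}\label{sec:genus0}
We encode divisors by set functions, as in \cite[\S2]{FM}. For disjoint sets put
\begin{align*}
e_b(I,J)&=b_{I\cup J}-b_I-b_J,\\
F_b(I,J,K)&=b_{I\cup J}+b_{I\cup K}+b_{J\cup K}-b_I-b_J-b_K-b_{I\cup J\cup K}.
\end{align*}
The relations $\psi_i+\psi_\star=\sum_{A\ni i}\delta_A$ and $\psi_\star=\sum_{A\ni i,j}\delta_A$, together with the standard pullback formulae, give the following.
\begin{enumerate}[label=(Z\arabic*)]
\item The quantities $w,e,F,D_\sigma$ do not change if we add $\sum_{i\in S}t_i$ to each $b_S$ and $\sum_it_i$ to $a$. So $b_{\{i\}}=0$ is only a normalisation.
\item Every divisor class on $\Mz{S\cup\star}$ has the form $D_S(b)$, and $b_T=\binom{|T|}2$ gives the zero class.
\item If the members of $\sigma$ lie in $S$, then $D_\sigma(b)$ is the pullback of $D_S(b)$ along a closed immersion $\Mz{r+1}\to\Mz{S\cup\star}$ attaching fixed tails. For $\sigma=(I,J,K)$ the image is an F-curve, and $\deg D_\sigma(b)=F_b(I,J,K)$.
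\item For $N\subset S$, the pullback of $D_N(b)$ along the forgetful map is $D_S(T\mapsto b_{T\cap N})$.
\end{enumerate}

\subsection{Restricting to strata}
Let $P=\{P_1,\dots,P_m\}$. For $A\subset[m]$ put $P_A=\bigcup_{i\in A}P_i$ and $b^P_A=b_{P_A}-\sum_{i\in A}b_{P_i}$. Define
\[L^P=w_L(P)\lambda+\sum_Ab^P_A\delta_{0,A}\ \text{ on }\mathcal G_{1,m},\qquad D^P=\sum_{S\in P,\ |S|\ge2}\mathrm{pr}_S^*D_S(b)\ \text{ on }M_{0,P}.\]

\begin{lemma}\label{lem:restrict}
We have $\xi_P^*L=L^P+D^P$ and $L|_{\Sing_P}=w_L(P)\lambda+D^P$.
\end{lemma}
\begin{proof}
The class $\lambda$ pulls back to $\lambda$. The class $\delta_{0,S}$ pulls back to $\delta_{0,A}$ if $S=P_A$ with $|A|\ge2$, to $-\psi_i-\psi_\star$ if $S=P_i$, to $\delta_S$ if $S\subsetneq P_i$, and to zero otherwise. Substituting the expression for $\psi_i$ from (G1) gives the first formula. It implies the second one on $\Atom_P\subset\Core_P$. This suffices, because $\Sing_P$ is a vector bundle over the smooth stack $\Atom_P$.
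\end{proof}

\section{Classification of projective good moduli spaces}
This section proves Theorem \ref{thm:main}. Conditions (i)--(iii) define an open convex subset of a rational linear subspace, so they have a rational solution whenever they have a real one. The theorem therefore follows from Propositions \ref{prop:necessary} and \ref{prop:ample}.

Note that a set $S$ with $c(\gen S)<1$ is admissible, and that every pair $(I,J)$ inside an admissible set is admissible. Hence (ii) implies
\begin{equation}\label{eq:super}
b(Q)<b_S\quad\text{for every partition $Q\ne\{S\}$ of an admissible set $S$.}
\end{equation}
In particular $b_S>0$ for admissible $S$.

\subsection{Necessity}
\begin{proposition}\label{prop:necessary}
The pullback of an ample $\QQ$-line bundle on $\cM(c)$ is the restriction of a class $L$ satisfying \textup{(i)--(iii)}.
\end{proposition}
\begin{proof}
Extend the pullback to a class $L$ on $\Gun$. Call $S$ \emph{visible} if $c(\gen S)<1$. For invisible $S$, the divisor $\Delta_{0,S}$ misses $\oM_{1,n}(c)$, so $b_S$ is ours to choose. For now we take $b_S=a$.

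\smallskip\noindent\textbf{Pairs with visible union.}
Let $I\cup J$ be visible. On a varying rational curve with four marked points, attach fixed tails marked by $I$ and $J$ at the first two points. Glue the other two to a fixed smooth rational curve carrying the remaining markings, or to each other if none remain. The core levels that occur are $\gen{I,J}$ and $\gen{I\cup J}$, and the general member is properly stable. By Lemma \ref{lem:restrict}, $L$ has degree $e_b(I,J)$ on this non-constant family. Thus $e_b(I,J)>0$, and \eqref{eq:super} holds for visible $S$.

\smallskip\noindent\textbf{Partitions with $c(P)<1$.}
If $c(P)=\frac12$, then $w_L(P)=0$ by (G4). If $c(P)=0$, choose a coarsest $P'\preceq P$ with $c(P')<1$. Its blocks are visible, so $w_L(P)\ge w_L(P')$, strictly if $P\ne P'$. This gives $w_L(P)>0$ when $c(P')=\frac12$.

Suppose $c(P')=0$, and let $m=|P'|$. Attaching fixed tails maps $\oM_{1,m}(m-1)$ injectively to the properly stable locus, and $L$ pulls back to $w_L(P')\lambda$. Hence $w_L(P')>0$ by (G5), and again $w_L(P)>0$. The discrete partition now shows that $a\ge0$.

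\smallskip\noindent\textbf{Partitions with $c(P)=1$ and visible blocks.}
Choose a finest $P'\succeq P$ with $c(P')>0$. Then $w_L(P)\le w_L(P')$, strictly if $P\ne P'$. This gives $w_L(P)<0$ when $c(P')=\frac12$.

Suppose $c(P')=1$. The blocks of $P'$ are visible, so at least two of them are not singletons. A fibre of $\Sing_{P'}\smallsetminus\Atom_{P'}\to M_{0,P'}$ is then a positive-dimensional projective space of properly stable curves. Let $S\in P'$ be a non-singleton block. On this fibre, Lemma \ref{lem:restrict} gives $L=w_L(P')\lambda$ and $\lambda=-\delta_{0,S}$, while $\Delta_{0,S}$ is supported on a hyperplane. Hence $w_L(P)\le w_L(P')<0$.

\smallskip\noindent\textbf{Condition (iii).}
Let $\sigma$ be admissible, with union $S$. If $S$ is visible, attach a varying $S$-marked tail to a fixed smooth curve. The resulting map $\Mz{S\cup\star}\to\cM(c)$ is injective by Lemma \ref{lem:fibres}. So $D_S(b)$ is ample, and so is $D_\sigma(b)$ by (Z3).

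If $S$ is invisible, consider instead
\[\Mz{r+1}\longrightarrow\Mz{S\cup\star}\simeq\Sing_{\gen S}\smallsetminus\Atom_{\gen S}.\]
Since $w_L(\gen S)=0$, the class $L$ pulls back to $D_\sigma(b)$. A curve in the image has core level $P=\gen{S_{A_1},\dots,S_{A_j}}$, where $j\ge2$ and $A_1,\dots,A_j$ is the partition of $[r]$ cut out by the component containing $\star$. Admissibility gives $c(P)<1$, so the image lies in $\oM_{1,n}(c)$. It also gives $c(P)=0$ if $j\ge3$. If $j=2$, the curve is determined by its image in $M_{0,P}$. By Lemma \ref{lem:fibres}, the map $\Mz{r+1}\to\cM(c)$ is injective, so $D_\sigma(b)$ is ample.

\smallskip\noindent\textbf{Conclusion.}
Now reset $b_S=a+\epsilon$ for all invisible $S$, with $\epsilon>0$ small and rational. This preserves (iii) and the inequalities above. All $b_S$ are non-negative, so $w_L(P)<0$ whenever $P$ has an invisible block. This completes (i). If $(I,J)$ is admissible and $I\cup J$ is invisible, then $b_I+b_J\le a<b_{I\cup J}$ by (i). This completes (ii).
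\end{proof}

\subsection{Families with an elliptic point}
The difficulty in the converse is that $\lambda$ can have negative degree on families of curves with an elliptic point. We control this by comparison with genus zero. Smyth \cite[\S\S3--4]{SmythII} makes such a comparison for the classes $\psi-\delta_0-s\lambda$. We need one that applies to arbitrary coefficients and to any subset of the markings on a branch.

Let $B\to\Gun$ be a map from a smooth connected projective curve. Assume that the generic fibre is minimal and has an elliptic point. A non-zero dualising form $\omega$ on the generic fibre has a single pole, of order two, on each normalised branch. There it equals $dx$, for an affine coordinate $x$ that is unique up to translation. For two markings $i\ne j$ on the same branch, the rule
\[y_{ij}(\omega)=x(p_i)-x(p_j)\]
defines a non-zero rational section of the dual of the Hodge bundle. Let $d_T(t)\ge0$ be the multiplicity of $\Delta_{0,T}$ at $t\in B$.

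\begin{lemma}\label{lem:order}
For every $t\in B$ we have $\max(0,\ord_ty_{ij})=\sum_{T\ni i,j}d_T(t)$.
\end{lemma}
\begin{proof}
Work over $R=\mathcal O_{B,t}$, with uniformiser $\tau$. The special fibre has an elliptic point $q$, so all of its nodes are separating. They are smoothed in the family, and the node cutting off $T$ has local equation $uv=\tau^{d_T(t)}$. Resolve these surface singularities, and then blow down the rational trees, starting from their leaves. The special fibre of the new family is the core $E$, and the sections pass through its smooth locus. Exactly $d_T(t)$ curves carry the set of sections $T$ at the moment they are blown down. Therefore
\[p_i\cdot p_j=\sum_{T\ni i,j}d_T(t).\]

Let $Z$ be the component of $E\smallsetminus q$ that $p_j$ meets. Let $U$ be the union of $Z$ and of the generic branch containing $p_j$, with its elliptic point removed. Then $U$ is open and smooth over $R$, and both its fibres are affine lines. A generator $\omega$ of the Hodge bundle is nowhere zero on the generic fibre and is non-zero along $Z$, so it generates $\Omega_{U/R}$.

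Normalise $x$ by $x(p_j)=0$, and let $e\ge0$ be minimal such that $\tau^ex$ is regular on $U$. If $e>0$, the restriction of $\tau^ex$ to $Z$ is a non-zero function with zero differential that vanishes at $p_j$. This is impossible in characteristic zero. So $x\colon U\to\mathbb A^1_R$ is an \'etale morphism. It is an isomorphism on both fibres, and hence an isomorphism.

If $x(p_i)\in R$, then $p_i$ is a section of $U$ by separatedness, and $p_i\cdot p_j=\ord_tx(p_i)$. Otherwise $p_i$ misses $Z$, and $p_i\cdot p_j=0$.
\end{proof}

\begin{lemma}\label{lem:branch}
Let $S$ be a set of at least two markings lying on one branch of the generic fibre. Let $g\colon B\to\Mz{S\cup\star}$ be the map defined by this branch, with $\star$ at the elliptic point. If $b(Q)\le b_S$ for all partitions $Q$ of $S$, then
\[\deg g^*D_S(b)\ \le\ b_S\deg\lambda+\sum_Tb_{T\cap S}\deg\delta_{0,T}.\]
\end{lemma}
\begin{proof}
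For $\nu\in\mathbb Z$, let $Q_t(\nu)$ be the partition of $S$ in which $i\neq j$ share a block when $\ord_ty_{ij}\ge\nu$. It equals $\{S\}$ exactly for $\nu\le\mu_t:=\min_{i\ne j}\ord_ty_{ij}$.

The usual construction of the stable limit of points on a line shows that the multiplicity of $g^*\delta_A$ at $t$ is the number of $\nu$ with $A\in Q_t(\nu)$. The class $\psi_\star$ is the pullback of $\mathcal O(1)$ under Kapranov's morphism $[x_i-x_j]_{i,j}$ \cite{Kapranov}, so $\deg g^*\psi_\star=-\deg\lambda-\sum_t\mu_t$. Hence
\begin{align*}
\deg g^*D_S(b)&=b_S\deg\lambda+\sum_t\Big(b_S\mu_t+\sum_{\nu>\mu_t}b(Q_t(\nu))\Big)\\
&\le b_S\deg\lambda+\sum_t\sum_{\nu>0}b(Q_t(\nu)).
\end{align*}
Indeed, the terms at $t$ agree if $\mu_t\ge0$. If $\mu_t<0$, we use $b(Q_t(\nu))\le b_S$ for $\mu_t<\nu\le0$.

Let $A\subset S$ have at least two elements. Any two sets $T$ with $d_T(t)>0$ are nested or disjoint. By Lemma \ref{lem:order}, the number of $\nu>0$ for which $A$ is contained in a block of $Q_t(\nu)$ is therefore
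\[\min_{i\ne j\in A}\ \sum_{T\ni i,j}d_T(t)=\sum_{T\supset A}d_T(t).\]
By descending induction on $A$, the number of $\nu>0$ for which $A$ is a block is $\sum_{T\cap S=A}d_T(t)$. So $\sum_{\nu>0}b(Q_t(\nu))=\sum_Tb_{T\cap S}d_T(t)$, and we sum over $t$.
\end{proof}

\subsection{Nefness}
\begin{proposition}\label{prop:nef}
If $L$ satisfies \textup{(i)--(iii)}, then $\deg L\ge0$ for every map $B\to\oM_{1,n}(c)$ from a smooth connected projective curve.
\end{proposition}
\begin{proof}
\noindent\textbf{Removing the tails.}
Let $P$ be the core level of the generic fibre, so that $c(P)<1$. Separating nodes persist under specialisation, so the family factors through $\xi_P$. The non-singleton blocks of $P$ are admissible, so $D^P$ is ample. By Lemma \ref{lem:restrict}, it is enough to treat $L^P$.

Identify $\Pi_{|P|}$ with the set of coarsenings of $P$, and let $c^P$ be the restriction of $c$. The genus one part of the family lies in $\oM_{1,|P|}(c^P)$. The function $w_{L^P}$ is the restriction of $w_L$. A system admissible for $c^P$ gives one admissible for $c$, because breaking the unused blocks of $P$ into singletons cannot increase $c$. By (Z1), the corresponding $e$ and $D_\sigma$ agree. So $L^P$ satisfies (i)--(iii) for $c^P$, and we may assume that the generic fibre is minimal.

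Now $\deg\delta_{0,T}\ge0$ for all $T$. If this degree is positive, then $c(\gen T)<1$, so \eqref{eq:super} applies to $T$. Also $a\ge0$, by (i) for the discrete partition. This settles the case $\deg\lambda\ge0$.

\smallskip\noindent\textbf{Negative Hodge degree.}
Suppose $\deg\lambda<0$. A multiple of $\lambda$ is globally generated on $\oM_{1,n}$, and its sections extend to $\Gun$ by (G1). The generic fibre must therefore have an elliptic point. Among the refinements $P'$ of its singularity level with $c(P')>0$, choose a finest one. Then $w_L(P')\le0$.

Let $S$ be a non-singleton block of $P'$. It lies on one branch of the generic fibre. For $S=I\sqcup J$, the partition $\gen{I,J}$ strictly refines $P'$, so $c(\gen{I,J})=0$. Thus $S$ is admissible, and $D_S(b)$ is nef. By \eqref{eq:super} and Lemma \ref{lem:branch},
\[E_S:=b_S\deg\lambda+\sum_Tb_{T\cap S}\deg\delta_{0,T}\ \ge\ 0.\]
For singleton blocks, $E_S=0$. Finally,
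\[\deg L=w_L(P')\deg\lambda+\sum_{S\in P'}E_S+\sum_T\Big(b_T-\sum_{S\in P'}b_{T\cap S}\Big)\deg\delta_{0,T}.\]
Every term on the right is non-negative, the last ones by \eqref{eq:super}.
\end{proof}

\subsection{Ampleness}
\begin{proposition}\label{prop:ample}
A rational class $L$ satisfying \textup{(i)--(iii)} descends to an ample class on $\cM(c)$.
\end{proposition}
\begin{proof}
It descends by (G4). By the Nakai--Moishezon criterion for proper algebraic spaces \cite[Theorem 3.11]{Kollar}, it suffices to show that $L^d\cdot Z>0$ for every integral closed subspace $Z$ of dimension $d>0$.

If $c(P)=\frac12$, attaching tails to a fixed smooth curve gives a finite map $M_{0,P}\to\cM(c)$, along which $L$ pulls back to the ample class $D^P$. So we may assume that $Z$ lies in none of these images. By Lemma \ref{lem:fibres}, the general point of $Z$ is then a properly stable curve $C$. It is not an atom, so it belongs to Smyth's stack $\oM_{1,n}(m)$ with $m=|\core(C)|-1$.

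There is a line bundle $H$ on $\Gun$ whose global sections give a projective embedding of the coarse space of $\oM_{1,n}(m)$. Indeed, by (G1) and (G5) we may extend a very ample bundle, and then twist it by divisors supported on the complement until its sections extend.

Put $L'=L-\epsilon H$ and $c'=c_{L'}$, for a small rational $\epsilon>0$. The function $c'$ differs from $c$ only where $c=\frac12$. It is therefore a BKN function, and every system admissible for $c'$ is admissible for $c$. Since (ii) and (iii) are open conditions, $L'$ satisfies (i)--(iii) for $c'$. Consider the inclusions
\[\oM_{1,n}(\lfloor c'\rfloor)\subset\oM_{1,n}(c')\subset\oM_{1,n}(c).\]
The first stack is proper and Deligne--Mumford, and it contains all the properly stable curves of the last. So there is a smooth projective variety $Z'$ with a map to $\oM_{1,n}(\lfloor c'\rfloor)$ that induces a generically finite surjection $Z'\to Z$.

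By Proposition \ref{prop:nef}, both $L$ and $L'$ are nef on $Z'$. The class $H$ is big on $Z'$, because its sections define a generically finite rational map. Hence $L=L'+\epsilon H$ is nef and big on $Z'$, and $L^d\cdot Z>0$.
\end{proof}

\subsection{First consequences}
\begin{remark}\label{rem:pure}
Smyth's class $H(m)=(n-m)\lambda+\sum(|S|-1)\delta_{0,S}$ has $w(P)=|P|-m$ and $e(I,J)=1$. Each of its divisors $D_\sigma$ is the ample class $\psi-\delta$. Let $c$ be pure of level $m$, and suppose that $L$ satisfies (i) on the partitions with $m$ blocks. Then $L+NH(m)$ satisfies (i)--(iii) for $N\gg0$. This recovers \cite[Theorem 5.22]{BDP}, and taking $L=0$ recovers \cite[Theorem 5.9]{BDP}. Neither result was used above.
\end{remark}

\begin{corollary}\label{cor:finite}
Passing the F-test is equivalent to projectivity in each of the following cases:
\begin{enumerate}
\item all admissible systems have length at most $7$;
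\item $c(P)=0$ for $|P|\ge3$, that is, the curves have at worst tacnodes;
\item $n\le8$.
\end{enumerate}
\end{corollary}
\begin{proof}
For $r\le7$, a divisor on $\Mz{r+1}$ that is non-negative on F-curves is nef \cite{KM,FM}, so one that is positive on F-curves is ample. This proves (1). In case (2), $c$ is pure of level $1$ or $2$. The moduli space is then projective by \cite[Corollary 5.24]{BDP}, so $c$ also passes the F-test. If $n\le8$ and we are not in case (1), then $[n]$ is admissible, and we are in case (2).
\end{proof}

\begin{corollary}\label{cor:mmp}
If a rational class $L$ satisfies \textup{(i)--(iii)} for $c$, then
\[\cM(c)=\Proj\bigoplus_dH^0(\oM_{1,n},dL),\]
where $d\geq0$ is sufficiently divisible, and this ring is finitely generated. This applies to $L=A-t\lambda$ and $c=c_L$, for every ample $\QQ$-divisor $A=a\lambda+\sum b_S\delta_{0,S}$ on the moduli space of stable curves and every rational $t\le a$.
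\end{corollary}
\begin{proof}
By (G1) we may compute sections on $\Gun$. We must show that a section of $dL$ on $\oM_{1,n}(c)$ has no pole along the missing divisors. These are the $\Delta_{0,S}$ with $w_L(\gen S)<0$. Suppose there is a pole of order $j>0$. By Lemma \ref{lem:restrict}, its leading term restricts to a non-zero section of $(d\,w_L(\gen S)-j)\lambda$ on a general fibre $\Min_m$ of $\Core_{\gen S}\to\Mz{S\cup\star}$. This is impossible, since $\lambda$ is ample on the dense open substack $\oM_{1,m}(m-1)$ of $\Min_m$.

For the last assertion, Theorem \ref{thm:main} with $c\equiv0$ shows that $A$ satisfies (ii) and (iii) for all systems. These conditions do not involve $\lambda$. Moreover, (ii) makes $w_L$ strictly increasing under refinement, so $c_L$ is a BKN function.
\end{proof}

\section{Much ado about genus zero}
We now examine whether the criterion can be simplified. To begin with, (iii) cannot be dropped.

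\begin{example}
Let $n\ge6$. Put $c(P)=0$ if all blocks of $P$ have at most two elements, and $c(P)=1$ otherwise. Conditions (i) and (ii) hold with $a=n$, $b_S=1$ for $|S|=2$, and $b_S=n+1$ for $|S|\ge3$. If (i)--(iii) had a solution, averaging would give a symmetric one, with coefficients $b_{|S|}$. The partition $\gen{12,34,56}$ gives $3b_2<a$, and $\gen{123}$ gives $a<b_3$. But the admissible set $\{1,2,3\}$ gives $b_3<3b_2$. So $\cM(c)$ is not projective.
\end{example}

\subsection{Every genus zero divisor occurs}
The idea is to use extra markings as a ruler, so that $c$ records the coefficients of a given divisor.

Let $k\ge3$ and $M\ge1$ be integers. Let $f$ be a non-negative integer-valued function on subsets of $[k]$ that vanishes on sets with at most one element. Put $[n]=[k]\sqcup R$ with $|R|=2M$. For $r\in R$ and a two-element set $E\subset[n]\smallsetminus\{r\}$, let $\beta^{r,E}_S=1$ if $S$ contains $r$ and meets $E$, and $\beta^{r,E}_S=0$ otherwise. Define $L$ by
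\[a=M,\qquad b_S=f_{S\cap[k]}+\beta_S,\qquad\beta=\frac1{2(n-2)}\sum_{r,E}\beta^{r,E}.\]

\begin{lemma}\label{lem:ruler}\leavevmode
\begin{enumerate}
\item For every system $(I,J)$ we have $e_\beta(I,J)\ge0$, strictly if $I\subset R$.
\item If $D_{[k]}(f)$ is ample, then every $D_\sigma(b)$ is ample.
\item Let $L'$, with coefficients $a',b'$, be invariant under permutations of $R$ and satisfy $c_{L'}=c_L$. Then there is $\theta>0$ such that $b'_T=\theta f_T$ for all $T\subset[k]$ with $f_T\le M$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Each $\beta^{r,E}$ is superadditive. It is strictly so on $(I,J)$ if $r\in I$ and $E$ meets $J$ but not $I$.

(2) By (Z3) and (Z4), $D_{[n]}(\beta^{r,E})$ is the pullback of a point of $\Mz{E\cup\{r,\star\}}\simeq\mathbb P^1$. So $D_{[n]}(b)$ is the pullback of an ample class under a map to $\Mz{k+1}\times\prod\mathbb P^1$. This map is injective, because a stable rational curve is determined by its images in all the spaces $\Mz{\{i,j,l,\star\}}$. Hence $D_{[n]}(b)$ is ample, and we apply (Z3).

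(3) The function $\beta$ is $0$ on subsets of $[k]$ and $1$ on pairs in $R$. Let $\theta$ be the value of $b'$ on such pairs. A partition whose non-singleton blocks are $M$ pairs in $R$ has $w_L=0$, so $a'=M\theta$. The discrete partition gives $a'>0$. The partition made of $T$, of $M-f_T$ pairs in $R$, and of singletons also has $w_L=0$. Hence $b'_T=\theta f_T$.
\end{proof}

Given a $\QQ$-divisor $D$ on $\Mz{k+1}$, use (Z2) to write a positive multiple of it as $D_{[k]}(f)$, with $f$ integer-valued and $e_f(I,J)>0$ for all systems $(I,J)$. Take $M=f_{[k]}+1$.

\begin{proposition}\label{prop:universal}
With these choices, $c=c_L$ is a BKN function, and $\cM(c)$ is projective if and only if $D$ is ample.
\end{proposition}
\begin{proof}
By Lemma \ref{lem:ruler}(1), $e_b(I,J)>0$ for every system $(I,J)$. So $c$ is a BKN function, and (i) and (ii) hold. If $D$ is ample, then (iii) holds by Lemma \ref{lem:ruler}(2).

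Conversely, let $L'$ satisfy (i)--(iii). By averaging, we may assume that it is invariant under permutations of $R$. Then $D_{[k]}(b')$ is a positive multiple of $D$, by Lemma \ref{lem:ruler}(3). Since $w_L(\gen{[k]})=1$, the set $[k]$ is admissible, so $D$ is ample.
\end{proof}

\begin{example}
Nor can one delete the word ``admissible'' from the projectivity criterion. In particular, not every $c$ with projective moduli space has the form $c_{A-t\lambda}$ of Corollary \ref{cor:mmp}.

Take $k=M=4$. Let $f_{12}=1$, let $f$ be $3$ on the other pairs and $4$ on triples, and let $f_{1234}=5$. The values of $F_f$ are $1$, $3$ and $5$, so $D_{[4]}(f)$ is ample. We have $e_b(I,J)>0$ unless $I$ and $J$ cut out $13|24$ or $14|23$ on $[4]$. In that case $w_L<0$ on all partitions containing the blocks $I,J$ or the block $I\cup J$. So $c_L$ is a BKN function, and $L$ satisfies (i)--(iii).

Suppose that some solution $L'$ satisfied (ii) and (iii) for all systems. Average it over the permutations of $R$, and apply Lemma \ref{lem:ruler}(3). Then $e_{b'}(13,24)>0$ reads $b'_{1234}>6\theta$, whereas $F_{b'}(1,2,34)>0$ reads $b'_{1234}<6\theta$.
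\end{example}

\subsection{The F-test fails for planar curves}
Alexeev \cite[Corollary 1.2]{Alexeev} proved that, in characteristic zero and for large $k$, some divisor on $\Mz{k+1}$ is non-negative on all F-curves without being nef. Adding a small ample class, we get a divisor $D$ that is positive on all F-curves and has $D\cdot B<0$ for some curve $B$.

The ruler above uses partitions with many blocks. To manage with three, we replace each marking by many copies, so that the coefficients change by $0$ or $1$ when a marking is added. The resulting rigidity is in the spirit of the two-slope theorem of Gomory and Johnson \cite{GJ}.

\begin{proposition}\label{prop:planar}
There is an integer-valued BKN function $c$, with $c(P)=0$ for $|P|\ge4$, that passes the F-test and for which $\cM(c)$ is not projective.
\end{proposition}

The curves in this stack have only nodes, cusps, tacnodes and planar triple points, so the stack is smooth.

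\begin{proof}
By (Z1), we may drop the normalisation $b_{\{i\}}=0$ for classes in genus one.

\smallskip\noindent\textbf{Spreading out $D$.}
Write $D=D_{[k]}(f)$, with $f$ zero on sets with at most one element. After adding a large multiple of $\binom{|T|}2$ and rescaling, we may assume that $f$ is strictly supermodular, hence monotone, and that $0\le f\le1$. Extend it to subsets of $[k]\sqcup\{\infty\}$ by $f_T=-f_{[k]\smallsetminus T}$ for $\infty\in T$.

Then $e_f\ge0$ and $F_f\ge0$ on all disjoint sets. To check this, suppose $\infty\in K$, and in each line let $W$ be the complement of the sets involved. We have
\begin{align*}
e_f(I,K)&=e_f(I,W),\\
F_f(I,J,K)&=e_f(I,J)+\big(f_{I\cup J\cup W}+f_W-f_{I\cup W}-f_{J\cup W}\big)\ \ge\ e_f(I,J).
\end{align*}

Let $\kappa=\psi-\delta$ on $\Mz{k+1}$. Fix a rational $0<\rho<1$ with $3\rho\,\kappa\cdot B<-D\cdot B$, and let $N$ be large with $\rho N\in\mathbb Z$. Our markings are
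\[[n]=V\sqcup\{\infty,z_0,z_1\},\qquad V=V_1\sqcup\dots\sqcup V_k\sqcup\{d\},\qquad|V_i|=N.\]
Let $g_S$ be $N$ times the average of $f_{v^{-1}(S)}$ over all maps $v\colon[k]\sqcup\{\infty\}\to[n]$ with $v(i)\in V_i$ and $v(\infty)=\infty$. Then $e_g\geq0$, $F_g\ge0$ and $g_{[n]}=0$.

Let $h_S$ be $g_S$ rounded towards zero. The following properties are immediate.
\begin{itemize}
\item We have $h_{S^c}=-h_S$, and $h_S$ does not depend on which of $d,z_0,z_1$ lie in $S$.
\item For $T\subset V$ and $r\in V$, we have $h_{T\cup r}-h_T\in\{0,1\}$.
\item The function $h$ vanishes on subsets of each $V_i\cup\{d\}$, and on pairs in $V$.
\end{itemize}
For $i=1,2,3$, let $G_i$ consist of $\rho N$ elements of $V_i$, together with $d$ if $i=1$. Let $G_4$ be the complement of their union. Call the six sets $G_i\cup G_j$ \emph{special}. On any three of the $G_i$, the value of $F_g$ is at least a positive constant times $N$. Put $x=h_{G_1\cup G_2\cup G_3}$, so that $0\le x\le3\rho N$.

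\smallskip\noindent\textbf{A solution of the F-test.}
Define $L$ by $a=-60$ and $b_S=h_S-20+\varepsilon_S$, where
\[\varepsilon_S=\begin{cases}1&\text{if }S=\{r,z_1\}\text{ with }r\in V,\\-1&\text{if }S^c=\{r,r',z_0,z_1\}\text{ with }r\ne r'\in V,\\-11&\text{if $S$ is special,}\\0&\text{otherwise.}\end{cases}\]
Then $b_S$ is within $1$ of $g_S-31$ if $S$ is special, and within $1$ of $g_S-20$ otherwise. So $e_b\ge20-3-11>0$ on all systems of length two. Similarly,
\[F_b(I,J,K)\ge F_g(I,J,K)+13-11s,\]
where $s$ is the number of special sets among $I\cup J$, $I\cup K$ and $J\cup K$. If $s\ge2$, then $I,J,K$ are three of the $G_i$, so $F_g(I,J,K)$ is large. Thus $F_b>0$ on all systems of length three.

Moreover, $w_L(P)\ge19|P|-60>0$ for $|P|\ge4$, and $w_L=2$ on the three partitions into two special sets. All these strict inequalities survive a small perturbation of $L$.

\smallskip\noindent\textbf{Rigidity.}
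Let $\mathcal Z=\{P:w_L(P)=0\}$, and let $L'$ be any class with $w_{L'}=0$ on $\mathcal Z$. Call a subset of $V$ \emph{ordinary} if it is neither empty nor special. The set $\mathcal Z$ contains the following partitions into three blocks, of which we list the first two:
\begin{enumerate}[label=(\alph*)]
\item $T$ and $\{z_i\}$, for ordinary $T$ and $i=0,1$;
\item $T$ and $\{r,z_i\}$, for ordinary $T$, $r\in V\smallsetminus T$ and $i=h_{T\cup r}-h_T$;
\item $\{r,z_0\}$ and $\{r',z_1\}$, for $r\ne r'\in V$;
\item $G_i\smallsetminus r$ and $\{r\}$, for $i\le3$ and $r\in G_i$; also $G_4^c\smallsetminus d$ and $\{d\}$.
\end{enumerate}
Use (Z1) to arrange that $b'_{\{r,z_0\}}=b'_{\{z_0\}}$ for all $r\in V$. Exchanging $r$ and $r'$ in (c) shows that $\theta=b'_{\{r,z_1\}}-b'_{\{z_1\}}$ does not depend on $r$. If $T$ and $T\cup r$ are ordinary, comparing (a) for $T\cup r$ with (b) for $T$ gives
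\[b'_{T\cup r}-b'_T=\theta\,(h_{T\cup r}-h_T).\]
The cube of subsets of $V$ stays connected when four vertices are removed. So there is a constant $\gamma$ with
\[b'_T=\theta h_T-\gamma\qquad\text{for all ordinary }T.\]
Now (d) gives $b'_{G_i^c}=a'+2\gamma$ for $i\le3$, and $b'_{G_4}=a'+2\gamma-\theta x$.

Fix $r\ne r'\in V$, and put $\sigma=(V_1,\dots,V_k)$. Consider the following nine linear forms in $L'$: the three values $w_{L'}(P)$ on partitions into two special sets, the four values $F_{b'}(G_i,G_j,G_l)$, the number $e_{b'}(\{r\},\{r'\})$, and the number $D_\sigma(b')\cdot B$. We claim that they cannot all be positive. Substituting the formulae above gives
\[2\sum_Pw_{L'}(P)+\sum_{i<j<l}F_{b'}(G_i,G_j,G_l)=2(\theta x-\gamma),\qquad e_{b'}(\{r\},\{r'\})=\gamma .\]
If the first eight forms are positive, then $0<\gamma<\theta x$, so $\theta>0$ and $\gamma<3\rho N\theta$. On the union of the $V_i$ with $i\in A$, the function $h$ is within $1$ of $Nf_A$. Hence, for large $N$,
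\[D_\sigma(b')\cdot B=\theta D_\sigma(h)\cdot B+\gamma\,\kappa\cdot B\le\theta\big(N(D\cdot B+3\rho\,\kappa\cdot B)+O(1)\big)<0 .\]
This proves the claim.

\smallskip\noindent\textbf{Conclusion.}
By linear programming duality, some non-trivial non-negative combination $\phi$ of the nine forms vanishes whenever $w_{L'}=0$ on $\mathcal Z$. Thus, for all $L'$,
\[\phi(L')=\sum_{P\in\mathcal Z_0}\alpha_Pw_{L'}(P),\]
where $\mathcal Z_0\subset\mathcal Z$ indexes linearly independent forms. By independence, there is a small perturbation $\widetilde L$ of $L$ such that $w_{\widetilde L}$ vanishes nowhere and $\alpha_Pw_{\widetilde L}(P)\le0$ for all $P\in\mathcal Z_0$. Then $c=c_{\widetilde L}$ is an integer-valued BKN function that vanishes for $|P|\ge4$, and $\widetilde L$ solves its F-test.

The systems occurring in the nine forms are admissible for $c$, because the partitions to be checked have at least four blocks. A solution $L'$ of (i)--(iii) would therefore have $\phi(L')>0$. But (i) on $\mathcal Z_0$ gives $\phi(L')\le0$. By Theorem \ref{thm:main}, $\cM(c)$ is not projective.
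\end{proof}

\section{The happy few}
As in \cite{BDP}, the upper bound in Theorem \ref{thm:count} comes from counting faces of a hyperplane arrangement. The sharp constant appears because almost all subsets of $[n]$ have about $n/2$ elements.

\begin{proof}[Proof of Theorem \ref{thm:count}]
Put $\ell=\lceil n/2-n^{2/3}\rceil$, and call $S\subset[n]$ \emph{small} if $|S|<\ell$. By Hoeffding's inequality, there are at most $2^n\exp(-2n^{1/3})$ small sets.

\smallskip\noindent\textbf{Upper bounds.}
By (i), it is enough to count the sign vectors of the forms $w_L(P)$. In the pure case, only partitions with $m$ blocks matter. By deletion and restriction, $N\ge d$ linear forms on $\mathbb R^d$ have at most $\sum_{i\le d}2^i\binom Ni\le(2eN/d)^d$ sign vectors, zeros included.

There are at most $n^n$ partitions with only small blocks, and they involve at most $1+2^n\exp(-2n^{1/3})$ variables. They contribute $o(2^n)$ to the logarithm. The other partitions number at most $2^nq^{n-\ell}$, where $q=m-1$ in the pure case and $q=n$ in general. They involve at most $2^n$ variables, so they contribute at most
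\[2^n\big((n-\ell)\log q+\log(2e)\big)=(1+o(1))\,2^{n-1}n\log q.\]

\smallskip\noindent\textbf{Lower bounds.}
By Remark \ref{rem:pure}, every sign vector without zeros that $w_L$ takes on the partitions with $m$ blocks gives a pure Deligne--Mumford stack with projective moduli space. Fix $a=0$, and choose the $b_T$, for small $T$ with $|T|\ge2$, to be linearly independent over $\QQ$.

Let $\ell\le|S|\le n-\ell$, and put $u=n-2\ell+1$. We partition $S^c$ into $m-1$ blocks as follows. Put $u$ fixed elements in each of the first two blocks and one fixed element in each other block. Then distribute the remaining elements freely. Every block has at most $|S^c|-u<\ell$ elements, so it is small. We obtain at least $(m-1)^{\ell-2u-m}$ partitions $Q$ of $S^c$, and their values $b(Q)$ are distinct.

The signs of $w_L(Q\cup\{S\})=-b(Q)-b_S$ record the position of $-b_S$ among these values. This position can be chosen independently for each of the $(1-o(1))2^n$ sets $S$, and generic choices of the non-small coefficients avoid all zeros. Since $\ell-2u-m\sim n/2$, we get
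\[\log p(n,m)\ge(1-o(1))\,2^{n-1}n\log(m-1),\]
already for Deligne--Mumford stacks. Taking $m=\lceil n/\log n\rceil$ gives the lower bound for $p(n)$.
\end{proof}

\begin{thebibliography}{GKM02}

\bibitem[Ale26]{Alexeev} V. Alexeev, \emph{The F-conjecture is false}, arXiv:2612.44920.

\bibitem[BD26]{BDL} L. Battistella and A. Di Lorenzo, \emph{Integral Chow rings of modular compactifications of $\mathcal M_{1,n\le6}$}, J. Reine Angew. Math. \textbf{837} (2026), 289--326.

\bibitem[BDP26]{BDP} L. Battistella, A. Di Lorenzo and M. Pernice, \emph{The unbearable projectivity of being a good moduli space of Gorenstein curves of genus one with non-colliding markings}, arXiv:2610.08742.

\bibitem[BKN23]{BKN} S. Bozlee, B. Kuo and A. Neff, \emph{A classification of modular compactifications of the space of pointed elliptic curves by Gorenstein curves}, Algebra Number Theory \textbf{17} (2023), 127--163.

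\bibitem[FM25]{FM} M. Fedorchuk and A. Mellit, \emph{Symmetric and non-symmetric F-conjectures are equivalent}, arXiv:2507.12434.

\bibitem[GJ72]{GJ} R. E. Gomory and E. L. Johnson, \emph{Some continuous functions related to corner polyhedra, II}, Math. Programming \textbf{3} (1972), 359--389.

\bibitem[GKM02]{GKM} A. Gibney, S. Keel and I. Morrison, \emph{Towards the ample cone of $\overline M_{g,n}$}, J. Amer. Math. Soc. \textbf{15} (2002), 273--294.

\bibitem[Kap93]{Kapranov} M. Kapranov, \emph{Veronese curves and Grothendieck--Knudsen moduli space $\overline M_{0,n}$}, J. Algebraic Geom. \textbf{2} (1993), 239--262.

\bibitem[KM13]{KM} S. Keel and J. McKernan, \emph{Contractible extremal rays on $\overline M_{0,n}$}, in Handbook of Moduli, Vol. II, International Press, 2013, 115--130.

\bibitem[Kol90]{Kollar} J. Koll\'ar, \emph{Projectivity of complete moduli}, J. Differential Geom. \textbf{32} (1990), 235--268.

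\bibitem[LP19]{LP} Y. Lekili and A. Polishchuk, \emph{A modular compactification of $\mathcal M_{1,n}$ from $A_\infty$-structures}, J. Reine Angew. Math. \textbf{755} (2019), 151--189.

\bibitem[Smy11a]{SmythI} D. I. Smyth, \emph{Modular compactifications of the space of pointed elliptic curves I}, Compos. Math. \textbf{147} (2011), 877--913.

\bibitem[Smy11b]{SmythII} D. I. Smyth, \emph{Modular compactifications of the space of pointed elliptic curves II}, Compos. Math. \textbf{147} (2011), 1843--1884.

\end{thebibliography}
\end{document}
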